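\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\pd{\partial}
\newcommand\f{\varphi}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\hO{\widehat\Omega}
\newcommand\Xe{X^{\mathrm e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Weighted real-normalized Whitham hierarchies\\ and the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
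\maketitle

\begin{abstract}
The logarithm of the $\tau$-function of a real-normalized Whitham hierarchy is
known to solve the WDVV equations. We show that this solution belongs to a
family that depends on an arbitrary positive function $h$ of one variable, the
\emph{weight}. The harmonic functions of the usual theory are replaced by
solutions of a Schr\"odinger equation with potential $(h''/h)(\im E)$, where $E$
is the Abelian integral defining the hierarchy. We construct the Whitham times
and the $\tau$-function, and prove the residue formula and the WDVV equations.
The genus and the orders of the zeros and poles of $dE$ are arbitrary. Different
weights with the same asymptotics give different solutions. Power weights give
quasi-homogeneous solutions of every non-zero real charge on Hurwitz spaces of
bordered surfaces.
\end{abstract}

\subsection*{Introduction}

The WDVV equations for a function $F(T_1,T_2,\dots)$ are
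\begin{equation*}\tag{WDVV}
\sum_{\lambda,\mu}F_{AB\lambda}\,\eta^{\lambda\mu}F_{\mu CD}
=\sum_{\lambda,\mu}F_{DB\lambda}\,\eta^{\lambda\mu}F_{\mu CA}.
\end{equation*}
Here subscripts denote derivatives, and $\eta_{AB}=F_{1AB}$ is required to be a
constant matrix with inverse $\eta^{AB}$. The equations say that the third
derivatives of $F$ define a family of Frobenius algebras.

Krichever \cite{Kr} and Dubrovin \cite{Du} obtained solutions from Whitham
theory. The variables are moduli of a curve with an Abelian integral $E$, the
function $F$ is the logarithm of a $\tau$-function, and its third derivatives
are sums of residues at the zeros of $dE$. In positive genus the differentials
must be normalized, and these authors use $a$-cycles. Dzhamay \cite{Dz} proved
that one can instead require the periods to be real. His solution lives on the
moduli space viewed as a real manifold, so it has twice as many variables.

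Shramchenko \cite{Sh1} constructed Frobenius structures of this kind, the
\emph{real doubles}, on Hurwitz spaces. In \cite{Sh2} she deformed both the
complex and the real structures by a constant symmetric $g\times g$ matrix; see
also \cite{BS}. More recent work gives new formulas for the potentials and allows
more general primary differentials \cite{Re,Ma}. All these constructions use
holomorphic and antiholomorphic differentials. As far as we know, the rotation
coefficients obtained from them on a given moduli space depend on finitely many
parameters.

In this paper we show that the real-normalized theory has a functional
parameter. Suppose that $dE$ has real periods, and write $E=x+iy$. Then $y$ is a
single-valued function on the punctured curve. Hence for every smooth positive
function $h(y)$ the equation
\begin{equation}\label{eq:main}
\f_{xx}+\f_{yy}=V(y)\f,\qquad V=h''/h,
\end{equation}
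makes sense there. For $h=1$ it is satisfied by the imaginary parts of Abelian
integrals. For other $h$ the link with complex analysis is lost, but the equation
is still symmetric and still commutes with $\pd_x$. These two properties suffice
to build a Whitham hierarchy.

At the zeros of $dE$, a solution $\f$ of \eqref{eq:main} has a \emph{symbol}
$\widehat\f$. This is a holomorphic differential defined modulo $dE$, and it
equals $d\Om$ when $h=1$ and $\f=\im\Om$. Let $\cM$ be a \emph{real leaf}, that
is, a moduli space on which the pole orders and the real periods of $dE$ are
fixed. It has real dimension $2N$, where $N$ is the number of zeros of $dE$. Our
main result is the following.

\begin{theorem*}
For every real leaf $\cM$ and every weight $h$, the weighted hierarchy has a
$2N$-dimensional space of primary integrals. Let $\Om_1=p,\Om_2,\dots,\Om_{2N}$
be a basis of it such that $dp\neq0$ at the zeros of $dE$; such a basis exists at
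every point of $\cM$. Then the Whitham times $T_A$ are local coordinates on
$\cM$, the function $F=\ln\tau$ satisfies
\begin{equation*}
F_{ABC}=\re\sum_{dE(q)=0}\res_q\frac{\hO_A\hO_B\hO_C}{dE\;\widehat p},
\end{equation*}
and $F$ solves the WDVV equations.
\end{theorem*}

The solution of \cite{Dz} is the case of one pole, $h=1$, and a particular $p$.
Two further results describe the family.

\begin{theorem*}
Two different weights whose ratio tends to $1$ as $y\to\pm\infty$ give different
rotation coefficients on every real leaf.
\end{theorem*}

So the functional parameter is effective, even in genus zero, where the real
doubles give nothing new.

\begin{theorem*}
For every real $d\neq0$, the weight $h=y^{(1+|d|)/2}$ gives quasi-homogeneous
solutions of charge $d$ on every Hurwitz space of branched coverings of the upper
half-plane. Their spectrum consists of $d/2$ and $-d/2$, each with multiplicity
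$N$.
\end{theorem*}

For general $h$ our solutions are given by contour integrals of the Green kernel
of \eqref{eq:main}; we do not claim theta-function formulas. It is also well
known that \emph{local} semisimple solutions of (WDVV) depend on arbitrary
functions. What is new here is a family of $\tau$-functions with such a parameter
on whole moduli spaces of curves. They remain smooth at the non-semisimple
points, where zeros of $dE$ collide, and can be singular only where $dp$ and $dE$
have a common zero.

Several ingredients come from earlier work. The passage from a prepotential to a
$\tau$-function follows \cite{Kr,Dz}. The integration of solutions of
\eqref{eq:main} with respect to $x$ is due to Bers and Gelbart \cite{BG}. The
motion of branch points was studied for the Klein--Gordon and Dirac equations in
\cite{SMJ}, and for the Dirac equation on the hyperbolic disc in \cite{PBT}.
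Variational formulas for the resolvent on translation surfaces, which is the case
of constant $V$, appear in \cite{KK,HK}. The proof of the second theorem adapts
the monotonicity argument of the inverse conductivity problem \cite{KSS,Ik}.

\subsection*{Real leaves}

Let $\Gamma$ be a compact Riemann surface, $dE$ a meromorphic differential with
at least one pole, and $\Gamma^\circ$ the complement of the poles. Assume that
all periods of $dE$ on $\Gamma^\circ$ are real, and fix an integral $E=x+iy$. The
function $y$ is single-valued, and the branches of $x$ differ by constants.

A \emph{weight} is a smooth positive function $h$ on an open interval
$J\subset\R$. Let $X$ be a connected component of
$y^{-1}(J)\subset\Gamma^\circ$. The main case is $J=\R$, $X=\Gamma^\circ$;
another interval is needed only in the last section. Let $N\geq1$ be the number
of zeros of $dE$ in $X$, counted with multiplicity.

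Near a zero $q_s\in X$ of multiplicity $m_s$, write $E=E(q_s)+\xi^{m_s+1}$.
Choose disjoint closed coordinate discs $D_s\subset X$ centred at the $q_s$, and
functions $\chi_s\in C_c^\infty(\operatorname{int}D_s)$ equal to $1$ near $q_s$.
For small $a=(a_{s,k})\in\C^N$ put
\begin{equation*}
E_a=E+\sum_s\chi_s\sum_{k=0}^{m_s-1}a_{s,k}\,\xi^k .
\end{equation*}
Let $X_a$ be the smooth surface $X$ with the complex structure in which $E_a$ is
holomorphic. Near $q_s$ the coordinate $\xi$ remains holomorphic. Nothing changes
near the \emph{exterior} $\Xe=X\setminus\bigcup_s\operatorname{int}D_s$.

These deformations are the charts of the \emph{real leaf} $\cM$. We regard it as
a real manifold of dimension $2N$, passing to a covering if there are
automorphisms. For $J=\R$ it is a leaf of the isoperiodic foliation \cite{GK},
with the additive constant of $E$ counted among the moduli. If the zeros are
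simple, the critical values $u_s$ are local coordinates. We usually omit the
index $a$.

Summing over the zeros $q$ of $dE$ in $X$, put
\begin{equation*}
\cA=\bigoplus_q\cO_q\big/(dE/d\xi),\qquad
\cB=\bigoplus_q\cO_q\,d\xi\big/\cO_q\,dE .
\end{equation*}
The space $\cB$ is a free $\cA$-module of rank one. Its generators are the
elements that vanish at none of the $q$; we call them \emph{invertible}. The real
symmetric form
\begin{equation*}
(\theta_1,\theta_2)=\re\sum_q\res_q\frac{\theta_1\theta_2}{dE}
\end{equation*}
on $\cB$ is non-degenerate, of signature $(N,N)$. For a vector $v$ tangent to
$\cM$ write $\dot E=v(E_a)$. Near $q_s$ this is a polynomial in $\xi$ of degree
less than $m_s$, so $v\mapsto\dot E$ identifies the tangent space with $\cA$.

\subsection*{Weighted Abelian integrals}

\paragraph*{Local theory}
With the convention $*dx=dy$, $*dy=-dx$, put
\begin{equation*}
Lf=d{*}df-V(y)f\,dx\wedge dy,\qquad \omega(f,g)=g\,{*}df-f\,{*}dg .
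\end{equation*}
Then $d\omega(f,g)=gLf-fLg$ and $hLf=d\big(h^2{*}d(f/h)\big)$. A \emph{solution}
is a smooth real function with $Lf=0$ on an open subset of $X$.

A solution is \emph{trivial} if it is locally of the form $k(x,y)$, where $k$
solves \eqref{eq:main} on $\R\times J$ and is polynomial in $x$. For example, $h$
is trivial. The coefficients of a local solution that is polynomial in $x$
satisfy linear ordinary differential equations in $y$. So every such solution is
trivial, and the trivial solutions form a locally constant sheaf on $X$.

An \emph{integral} is a section of the sheaf of solutions modulo trivial
solutions. In other words, it is a multivalued solution whose branches differ by
trivial ones. On a disc every integral has a single-valued branch. Working modulo
trivial solutions replaces the cuts and correction terms of \cite{Dz}.

\begin{proposition}\label{p:local}
Let $\f$ be a solution near a zero $q$ of $dE$.
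\begin{itemize}
\item[(a)] One can write $2i\,\pd\f=\widehat\f+g\,dE$, with $\widehat\f$ a
holomorphic differential and $g$ a smooth function. The class of $\widehat\f$
modulo $dE$, called the \emph{symbol}, is unique. It vanishes for trivial $\f$
and depends smoothly on parameters.
\item[(b)] If $r$ is holomorphic near $q$, then
$2\re(r\,\pd\f/\pd E)=\im(r\widehat\f/dE)+\text{smooth}$.
\item[(c)] If $f=\im(\theta/dE)+\text{smooth}$, with $\theta$ a holomorphic
differential, then the integrals over small circles around $q$ satisfy
\begin{equation*}
\lim\frac1{2\pi}\oint\omega(f,\f)=\re\res_q\frac{\theta\,\widehat\f}{dE}.
\end{equation*}
\end{itemize}
\end{proposition}

\begin{proof}
With $E'=dE/d\xi$, the equation reads $\f_{\xi\bar\xi}=\frac14V|E'|^2\f$. Solve
$g_{\bar\xi}=\frac i2V\overline{E'}\f$ by the Cauchy transform, after a cutoff.
Then $2i\f_\xi-E'g$ is holomorphic. This can be done on a fixed disc containing
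all the zeros into which $q$ splits, so the result and its remainder modulo $E'$
are smooth in parameters. The class is unique because a bounded meromorphic
function is holomorphic. For trivial $\f=k(x,y)$ we have
$\pd\f=(\pd k/\pd E)\,dE$, so the symbol is zero. This proves (a), and (b)
follows at once.

In (c) the smooth part of $f$ contributes nothing in the limit. Put
$R=\theta/dE$. Since $*d\im R=-d\re R$ and $2i\,\pd\f=-{*}d\f+i\,d\f$,
integration by parts gives
\begin{equation*}
\oint\omega(\im R,\f)=\oint(\re R\,d\f-\im R\,{*}d\f)
=\im\oint R\,(\widehat\f+g\,dE).
\end{equation*}
The form $Rg\,dE=g\theta$ is bounded, and (c) follows.
\end{proof}

For solutions defined near the circles $\pd D_s$ we set
\begin{equation*}
[f,g]=\frac1{2\pi}\sum_s\oint_{\pd D_s}\omega(f,g).
\end{equation*}
Call a vector field $Z$ a \emph{symmetry} if it preserves the conformal structure
and the form $V\,dx\wedge dy$. The field $\pd_x$ is a symmetry away from the
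zeros of $dE$. The Lie derivative of a closed form is exact, so a symmetry
defined near the circles satisfies
\begin{equation}\label{eq:skew}
[Zf,g]+[f,Zg]=0 .
\end{equation}

\paragraph*{Normalization}
For $f\in C_c^\infty(X)$ define the energy
\begin{equation*}
\cE(f)=-\int_XfLf=\int_Xh^2\,d(f/h)\wedge{*}d(f/h).
\end{equation*}
Let $\cH$ be the space of $L^2_{\mathrm{loc}}$-limits of $\cE$-Cauchy sequences
in $C_c^\infty(X)$. Such sequences converge in $H^1_{\mathrm{loc}}$, and $\cE$
extends to $\cH$ by the second formula. The space $\cH$ contains all compactly
supported $H^1$ functions. By a diagonal argument it is closed under limits of
the same kind. If $f\in\cH$ is smooth and $Lf$ has compact support, then
approximation gives
\begin{equation}\label{eq:green}
\cE(f,g)=-\int_XgLf\qquad\text{for all }g\in\cH .
\end{equation}

A solution near $\Xe$ is \emph{normalized} if it coincides with an element of
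$\cH$ outside a compact subset of $X$. This condition does not depend on $a$. An
integral is normalized if it has a single-valued normalized branch near $\Xe$.
Since $h$ is trivial, a branch that agrees at infinity with an element of
$\cH+\R h$ is enough.

\begin{proposition}\label{p:global}
\begin{itemize}
\item[(a)] Let $\rho$ be a smooth compactly supported $2$-form with
$\int h\rho=0$. Then $Lf=\rho$ has a smooth solution $f\in\cH+\R h$. Suppose that
$\rho$ depends smoothly on $a$, with support in a fixed compact set. Then $f$ can
be chosen smooth in $a$, and its derivatives in $a$ agree on $\Xe$ with elements
of $\cH+\R h$.
\item[(b)] Normalized solutions satisfy $[f,g]=0$. A normalized integral defined
on all of $X$ is zero.
\item[(c)] Let $Z$ be a complete vector field on $X$ that is a symmetry near
$\Xe$. If $f$ is a normalized solution, so is $Zf$. In particular, $\pd_xf$ is
normalized.
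\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $H$ be the closure of $dC_c^\infty(X)$ in the space of $1$-forms that are
square integrable with weight $h^2$. We look for $f=h\psi$ with $d\psi\in H$ and
\begin{equation*}
\int h^2\,d\psi\wedge{*}d\psi'=-\int h\rho\,\psi'
\qquad\text{for all }\psi'\in C_c^\infty(X).
\end{equation*}
By the Poincar\'e inequality and $\int h\rho=0$, the right side is a bounded
functional of $d\psi'\in H$. The coefficients on the left depend smoothly on $a$
and change only on a compact set. The Lax--Milgram theorem therefore gives
$d\psi$ as a smooth $H$-valued function of $a$. Fix the constant in $\psi$ by its
mean over a disc. Elliptic regularity then makes $\psi$ jointly smooth.

It remains to show that $d\psi\in H$ implies $h\psi\in\cH+\R h$. Take
$\psi_k\in C_c^\infty(X)$ with $d\psi_k\to d\psi$. There are constants $c_k$ with
$\psi_k+c_k\to\psi$ in $L^2_{\mathrm{loc}}$. If a subsequence of $c_k$ tends to
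$c$, then $h(\psi-c)\in\cH$. Otherwise $-h\psi_k/c_k\to h$ with energy tending to
zero. In that case $h\in\cH$, so $h(\psi_k+c_k)\in\cH$ and $h\psi\in\cH$.

(b) Extend $f$ and $g$ smoothly to $X$. The extensions lie in $\cH$, and
$2\pi[f,g]=\int_X(gLf-fLg)=0$ by \eqref{eq:green}.

Now take a normalized integral on $X$. Near $\pd D_s$ its normalized branch
differs from a branch on $D_s$ by a trivial solution, and the latter extends over
$D_s$. So the normalized branch extends to a solution $f\in\cH$ on $X$. By
\eqref{eq:green} its energy is zero, and $f$ is a multiple of $h$.

(c) Extend $f$ smoothly to $X$, and let $\phi_t$ be the flow of $Z$. For
$|t|\leq1$ the flow preserves $L$ outside a fixed compact set, so $\phi_t^*$
preserves $\cH$. The functions $f_t=(\phi_t^*f-f)/t\in\cH$ tend to $Zf$ in
$C^\infty_{\mathrm{loc}}$, and all $Lf_t$ are supported in one compact set. By
\eqref{eq:green},
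\begin{equation*}
\cE(f_t-f_{t'})=-\int(f_t-f_{t'})\,L(f_t-f_{t'})\to0\qquad(t,t'\to0).
\end{equation*}
Hence $Zf\in\cH$.

Finally, let $Z$ be $\pd_x$ cut off near the zeros of $dE$. Its trajectories lie
on level sets of $y$, so they can leave $X$ only through a pole. The poles are at
infinite distance in the metric $|dE|$, so $Z$ is complete.
\end{proof}

\paragraph*{The kernel}
We also need integrals with poles at the zeros of $dE$.

\begin{proposition}\label{p:kernel}
For each $\theta\in\cB$ there is a unique normalized integral $K[\theta]$ on the
complement of the zeros of $dE$ that has, near each zero, a single-valued branch
$\im(\theta/dE)+\text{smooth}$. The map $K$ is $\R$-linear and injective. For
every integral $\f$ on $X$,
\begin{equation}\label{eq:repro}
[K[\theta],\f]=(\theta,\widehat\f).
\end{equation}
\end{proposition}

\begin{proof}
Let $f_0$ be $\im(\theta/dE)$, cut off to small neighbourhoods of the zeros. If
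$\theta=t\,d\xi$, then near a zero $Lf_0$ equals $-V\im(t\overline{E'})$ times
the area form of the $\xi$-plane. So $Lf_0$ extends to a smooth form $\rho$ with
compact support. Stokes' theorem and Proposition~\ref{p:local}(c) give
$\int h\rho=0$, because $\widehat h=0$. Solve $Lf=-\rho$ and put
$K[\theta]=f_0+f$.

Uniqueness follows from Proposition~\ref{p:global}(b). The poles of $K[\theta]$
determine $\theta$. To obtain \eqref{eq:repro}, shrink the contours and use
Proposition~\ref{p:local}(c).
\end{proof}

In \eqref{eq:repro} and below, brackets of integrals are computed with branches
that are single-valued on the discs. The choice does not matter. Indeed, a
trivial solution near $\pd D_s$ extends to $D_s\subset X_a$ for every $a$, with
zero symbol. It therefore pairs to zero with every integral and with every
$K[\theta]$. This remains true when the two arguments of the bracket live on
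different surfaces $X_a$ and $X_{a'}$.

\subsection*{Weighted Whitham hierarchies}

\paragraph*{Whitham integrals}
A \emph{Whitham integral} is a family of integrals $\f(a)$ on $X_a$ such that
$\f(a)-\f(0)$ is normalized. Thus its periods and its singularities at infinity
stay fixed. For a tangent vector $v$, let $\delta_v$ denote differentiation along
$v$ at constant $E$.

\begin{proposition}\label{p:rauch}
Every integral on $X_0$ extends to a unique Whitham integral. The extension is
smooth in $a$ and satisfies
\begin{equation}\label{eq:rauch}
\delta_v\f=-K[\dot E\,\widehat\f\,].
\end{equation}
\end{proposition}

\begin{proof}
Choose a branch of $\f(0)$ on each $D_s$ and apply the operator $L$ of $X_a$ to
it. We obtain a form $\rho_a$ supported inside the discs. Its integral against
$h$ over $D_s$ is $\oint_{\pd D_s}\omega(\f(0),h)$. This does not depend on $a$
and is zero for $a=0$. Solve $Lf=-\rho_a$ by Proposition~\ref{p:global}(a). Add
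$f$ to the chosen branches on the discs and to all branches near $\Xe$. This
gives $\f(a)$, which is unique by Proposition~\ref{p:global}(b).

Let $\dot\f$ be the derivative along $v$ at a fixed point of $X$. Then
\begin{equation*}
\delta_v\f=\dot\f-2\re(\dot E\,\pd\f/\pd E).
\end{equation*}
Away from the zeros of $dE$ this is a solution, since in the coordinate $E$ the
equation does not involve $a$. On $\Xe$ it equals $\dot f$, so it is normalized.
By Proposition~\ref{p:local}(b), near the zeros it is
$-\im(\dot E\widehat\f/dE)+\text{smooth}$. Proposition~\ref{p:kernel} now gives
\eqref{eq:rauch}.
\end{proof}

The derivative $\pd_x\f$ has the same poles as $K[\widehat\f\,]$. Hence
\begin{equation}\label{eq:D}
D\f=\pd_x\f-K[\widehat\f\,]
\end{equation}
is an integral on all of $X$.

\begin{proposition}\label{p:int}
If $\f$ is a Whitham integral, so is $D\f$. Given a Whitham integral $\psi$ and
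an element $\theta\in\cB$ at $a=0$, there is a unique Whitham integral $\f$ with
$D\f=\psi$ and $\widehat\f(0)=\theta$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{p:global}(c). For the second, by
Proposition~\ref{p:rauch} it suffices to solve $\pd_x\f=\psi+K[\theta]$ on $X_0$.
Comparing poles then shows that $\widehat\f=\theta$.

Let $w$ be a local branch of the right side. The form
$\omega(w,h)=h^2{*}d(w/h)$ is closed; write it as $-dw^*$. Then
$w^*_x=h^2(w/h)_y$ and $w^*_y=-h^2(w/h)_x$. Therefore
\begin{equation*}
\alpha=\frac wh\,dx+\frac{w^*}{h^2}\,dy
\end{equation*}
satisfies $d\alpha=0$ and $d(h^2{*}\alpha)=0$. So $\f=h\int\alpha$ is a solution
with $\pd_x\f=w$.

Near a zero of multiplicity $m$, take a single-valued branch $w$, and centre the
coordinate $\xi$ at the zero. Then $w=O(|\xi|^{-m})$ and $dw=O(|\xi|^{-m-1})$. By
Proposition~\ref{p:local}(c) the function $w^*$ is single-valued, and it is
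$O(|\xi|^{-m})$. Since $dx$ and $dy$ vanish to order $m$, the form $\alpha$ is
bounded and has no period around the zero. Thus $\f$ is Lipschitz. It is a weak
solution across the zero, and hence smooth.

A solution whose $x$-derivative is trivial is polynomial in $x$, so it is trivial
too. The local primitives therefore glue to an integral, and this integral is
unique.
\end{proof}

We call a Whitham integral $\Om$ \emph{primary} if $D\Om=0$, that is,
\begin{equation}\label{eq:prim}
\pd_x\Om=K[\hO].
\end{equation}
By Proposition~\ref{p:int}, the symbol identifies the space $\cP$ of primary
integrals with $\cB$ at $a=0$, and hence for all small $a$. In particular
$\dim\cP=2N$.

\paragraph*{Prepotential and Whitham times}
Let $\Om_1,\dots,\Om_{2N}$ be a basis of $\cP$, and let
$\Om_{2N+1},\dots,\Om_n$ be arbitrary Whitham integrals. Define the
\emph{prepotential} and the \emph{orbit} by
\begin{equation*}
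S=\sum_{A=1}^nT_A\Om_A(a),\qquad
\mathcal V=\{(a,T):\widehat S=0\}.
\end{equation*}
The equation $\widehat S=0$ is a linear system that determines
$T_1,\dots,T_{2N}$ from $a$ and the remaining times. So $\mathcal V$ is a
manifold of dimension $n$. On it,
\begin{equation*}
Q=\pd_xS=\sum_AT_A\,D\Om_A
\end{equation*}
has no poles. This is the weighted form of the relation $dS=Q\,dE$.

\begin{proposition}\label{p:times}
Where $\widehat Q$ is invertible, the times $T_1,\dots,T_n$ are local coordinates
on $\mathcal V$. Write $\pd_AE\in\cA$ for $\dot E$ along $\pd/\pd T_A$, and
$\delta_A$ for the derivative at constant $E$. Then
\begin{equation}\label{eq:times}
\delta_AS=\Om_A,\qquad \pd_AE=-\hO_A/\widehat Q,
\end{equation}
and the Whitham equations $\delta_A\Om_B=\delta_B\Om_A$ hold.
\end{proposition}

\begin{proof}
Take a vector $(v,\dot T)$ tangent to $\mathcal V$. By \eqref{eq:rauch} and
$\widehat S=0$,
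\begin{equation*}
\delta S=\sum_A\dot T_A\Om_A,\qquad
\delta Q=\sum_A\dot T_A\,D\Om_A-K[\dot E\,\widehat Q].
\end{equation*}
On the other hand $\delta Q=\pd_x\delta S$. By \eqref{eq:D} and the injectivity
of $K$ we get
\begin{equation}\label{eq:key}
\sum_A\dot T_A\hO_A=-\dot E\,\widehat Q .
\end{equation}
If $\dot T=0$, then $\dot E=0$ in $\cA$ and $v=0$. So the times are coordinates,
and \eqref{eq:times} holds. Finally, \eqref{eq:rauch} gives
$\delta_A\Om_B=K[\hO_A\hO_B/\widehat Q]$, which is symmetric.
\end{proof}

\paragraph*{Bilinear relations and the $\tau$-function}
The role of the periods dual to the times is played by
\begin{equation*}
G_{AB}(a)=[\Om_A(a),\Om_B(0)].
\end{equation*}

\begin{proposition}\label{p:bil}
We have $v(G_{AB})=-(\dot E\,\hO_A,\hO_B)$ and $G_{AB}=G_{BA}$.
\end{proposition}

\begin{proof}
By \eqref{eq:rauch}, $v(G_{AB})=-[K[\dot E\,\hO_A],\Om_B(0)]$. The difference
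$\Om_B(a)-\Om_B(0)$ is normalized, so Proposition~\ref{p:global}(b) lets us
replace $\Om_B(0)$ by $\Om_B(a)$. Now apply \eqref{eq:repro}. The result is
symmetric in $A$ and $B$, and $G_{AB}(0)=0$ by Stokes' theorem.
\end{proof}

We define the $\tau$-function of the orbit by
\begin{equation}\label{eq:F}
\ln\tau=F=\frac12\sum_AT_A\,[S,\Om_A(0)]=\frac12\sum_{A,B}T_AT_BG_{AB}.
\end{equation}

\begin{theorem}\label{t:res}
Where $\widehat Q$ is invertible, $F_{AB}=G_{AB}$ and
\begin{equation*}
F_{ABC}=\re\sum_{dE(q)=0}\res_q\frac{\hO_A\hO_B\hO_C}{dE\;\widehat Q}.
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:bil},
$\sum_BT_B\,\pd_CG_{AB}=-(\pd_CE\;\hO_A,\widehat S)=0$. Hence
$F_A=\sum_BT_BG_{AB}$ and $F_{AB}=G_{AB}$. One more differentiation gives
$F_{ABC}=-(\pd_CE\;\hO_A,\hO_B)$. Substitute \eqref{eq:times}.
\end{proof}

\paragraph*{Reduction to the WDVV equations}
Choose a primary integral $p$ with invertible symbol, that is, with $dp\neq0$ at
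the zeros of $dE$. By Proposition~\ref{p:int}, its symbol at $a=0$ may be any
invertible element of $\cB$. Take $\Om_1=p$ and $n=2N+1$. Let $\Om_n=S_0$ be the
Whitham integral with $DS_0=p$ and $\widehat S_0(0)=0$, and fix $T_n=1$. Then
\begin{equation*}
S=S_0+\sum_{A=1}^{2N}T_A\Om_A,\qquad Q=p .
\end{equation*}
From now on the indices run from $1$ to $2N$.

\begin{theorem}\label{t:wdvv}
The times $T_1,\dots,T_{2N}$ are local coordinates on $\cM$. The matrix
$\eta_{AB}=F_{1AB}$ is constant, of signature $(N,N)$, and
$\sum_B\eta_{AB}T_B=[\Om_A(a),p(0)]$. The function $F$ solves the WDVV equations.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{p:times}. By
Theorem~\ref{t:res}, \eqref{eq:repro} and \eqref{eq:prim},
\begin{equation}\label{eq:eta}
\eta_{AB}=(\hO_A,\hO_B)=[\pd_x\Om_A,\Om_B].
\end{equation}
The symbols form a basis of $\cB$, so $\eta$ has signature $(N,N)$.
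Differentiating and using \eqref{eq:skew}, we find
\begin{equation*}
v(\eta_{AB})=-[\delta_v\Om_A,\pd_x\Om_B]+[\pd_x\Om_A,\delta_v\Om_B].
\end{equation*}
All four arguments are normalized, by \eqref{eq:rauch} and \eqref{eq:prim}. Both
brackets therefore vanish, and $\eta$ is constant. The formula for the times
follows, because $\pd_BG_{A1}=\eta_{AB}$ and both $G$ and $T$ vanish at $a=0$.

The elements $f_A=\hO_A/\widehat p$ form a real basis of the commutative algebra
$\cA$. Put $\ell(f)=(f\widehat p,\widehat p)$. Then $\eta_{AB}=\ell(f_Af_B)$ and
$F_{ABC}=\ell(f_Af_Bf_C)$. Hence
$f_Af_B=\sum F_{AB\lambda}\eta^{\lambda\mu}f_\mu$, and
\begin{equation*}
\sum_{\lambda,\mu}F_{AB\lambda}\,\eta^{\lambda\mu}F_{\mu CD}=\ell(f_Af_Bf_Cf_D).
\end{equation*}
This expression is symmetric in all four indices.
\end{proof}

By \eqref{eq:times}, the unit is the vector with $\dot E=-1$, and the cubic form
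of third derivatives is
\begin{equation}\label{eq:cubic}
c(v_1,v_2,v_3)=-\re\sum_q\res_q
\dot E_1\dot E_2\dot E_3\,\frac{\widehat p^{\,2}}{dE}.
\end{equation}

\begin{rem}
The symbol, the kernel $K$ and the derivative $\delta_v$ do not depend on the
chart. A family $\sum c_A(a)\Om_A$ satisfies \eqref{eq:rauch} exactly when the
$c_A$ are constant. So \eqref{eq:rauch} defines a flat connection on the bundle
of primary integrals, and $p$ continues along every path in $\cM$. The Frobenius
structure \eqref{eq:cubic} is thus defined on the whole universal covering of
$\cM$, outside the set where $dp$ and $dE$ have a common zero.
\end{rem}

\subsection*{The unweighted case}

Let $J=\R$ and $h=1$. The trivial solutions are the real parts of polynomials in
$E$. A harmonic function near a puncture has finite energy exactly when it is
bounded, and logarithmic cutoffs show that it then agrees near the puncture with
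an element of $\cH$. So a solution is normalized exactly when it is bounded at
the poles of $dE$.

Suppose that $dE$ has one pole. Let $\Om$ be the Abelian integral with real
periods and a fixed simple pole at that point, denoted $\Om_1^{\mathfrak r}$ in
\cite{Dz}. Then $p=\im\Om$ is a Whitham integral with $\widehat p=d\Om$. It is
primary, because $\pd_xp=\im(d\Om/dE)$ is single-valued and bounded at the
puncture.

The two Abelian integrals used in \cite{Dz} have imaginary periods. In our
notation they are $-iE$ and $i\Om$. The Whitham differentials there are
$(\delta_v\Om)\,dE$, which equal $-\dot E\,d\Om$ modulo $dE$. The residue formula
of \cite{Dz} therefore becomes \eqref{eq:cubic}, with the same unit. Consequently
the times agree up to an affine change, and the potentials agree up to quadratic
terms.

\subsection*{Dependence on the weight}

Suppose that the zeros of $dE$ are simple, so that $E=u_s+\xi^2$ near $q_s$. A
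complex linear combination of the kernels $K[\theta]$ gives a normalized complex
solution $k_s$ on $X\setminus\{q_s\}$ with
\begin{equation*}
k_s=\frac1\xi+w_s\quad\text{near }q_s,\qquad w_s\text{ smooth}.
\end{equation*}
Put $b_s=-\frac12\,\pd_{\bar\xi}w_s(q_s)$. For smooth $g$, a Taylor expansion
gives
\begin{equation}\label{eq:circle}
\lim_{\e\to0}\oint_{|\xi|=\e}\big(\xi^{-1}\pd_rg-g\,\pd_r\xi^{-1}\big)\,ds
=4\pi\,\pd_\xi g(0),
\end{equation}
where $r=|\xi|$ and $ds$ is arc length. Together with $[k_s,\bar k_s]=0$, this
shows that $b_s$ is real.

The number $b_s$ is the rotation coefficient for the pair of coordinates
$u_s,\bar u_s$. To see this, put $p_s=\pd_\xi p(q_s)$. By \eqref{eq:key} and
\eqref{eq:eta}, the metric is $\eta=-2\re\sum_sp_s^2\,du_s^2$. By
\eqref{eq:rauch}, the derivative of $p$ in $\bar u_s$ at constant $E$ is
$-\frac12\bar p_s\bar k_s$. At constant $\xi$ it is therefore
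\begin{equation*}
-\tfrac12\,\bar p_s\bar w_s+\frac{p_{\bar\xi}-\bar p_s}{2\bar\xi},
\end{equation*}
up to a trivial solution. Apply $\pd_\xi$, use $p_{\xi\bar\xi}=|\xi|^2Vp$, and
let $\xi\to0$. This gives
\begin{equation*}
\frac{\pd p_s}{\pd\bar u_s}=b_s\,\bar p_s,\qquad
b_s=\frac1{2|p_s|^2}\,\frac{\pd(p_s^2)}{\pd\bar u_s}.
\end{equation*}
So $b_s$ can be read off from the metric, and it does not depend on $p$.

\begin{theorem}\label{t:mono}
Let $J=\R$. Let $h_1,h_2$ be weights whose ratio is non-constant and lies between
two positive constants. If $h_2/h_1$ attains its maximum at $y(q_s)$, then
$b_s^{(1)}>b_s^{(2)}$.
\end{theorem}

\begin{proof}
Multiplying a weight by a constant changes neither $V$ nor $\cH$. We may thus
assume that $h_2\leq h_1$ and that both equal $1$ at $y(q_s)$. Then
$h_1-h_2=(\im\xi^2)^2\cdot\text{smooth}=O(|\xi|^4)$ near $q_s$.

Drop the index $s$. For $j=1,2$ put $\sigma_j=h_j^2$ and $\psi_j=k^{(j)}/h_j$,
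and let $f=\psi_1-\psi_2$. The function $f$ is $C^1$ at $q$. The two energies are
equivalent, so the spaces $h_j^{-1}\cH^{(j)}$ coincide. Let $X_\e$ be the
complement of the disc $|\xi|<\e$. For $g$ equal to $\psi_1$, $\psi_2$ or their
conjugates, \eqref{eq:green} gives
\begin{equation}\label{eq:g2}
\int_{X_\e}\sigma_j\nabla\psi_j\cdot\nabla g
=-\oint_{|\xi|=\e}g\,\sigma_j\,\pd_r\psi_j\,ds .
\end{equation}

Consider the convergent integral
$I=\int_X(\sigma_1-\sigma_2)\nabla\psi_1\cdot\nabla\bar\psi_2$. By \eqref{eq:g2}
and its conjugate,
\begin{equation*}
I=\lim_{\e\to0}\oint\big(\sigma_2\psi_1\pd_r\bar\psi_2
-\sigma_1\bar\psi_2\pd_r\psi_1\big)\,ds .
\end{equation*}
Since $h_1/h_2=1+O(\e^4)$ with gradient $O(\e^3)$, we may replace the integrand
by $k^{(1)}\pd_r\bar k^{(2)}-\bar k^{(2)}\pd_rk^{(1)}$. The error in the integral
is $O(\e^2)$. The two singular parts cancel each other, and \eqref{eq:circle}
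gives
\begin{equation*}
I=8\pi\big(b^{(1)}-b^{(2)}\big).
\end{equation*}

Next, $\sigma_1\pd_r\psi_1-\sigma_2\pd_r\psi_2
=(\sigma_1-\sigma_2)\pd_r\psi_1+\sigma_2\pd_rf$ is bounded near $q$. So
\eqref{eq:g2} with $g=\bar f$ gives
$\int_X(\sigma_1\nabla\psi_1-\sigma_2\nabla\psi_2)\cdot\nabla\bar f=0$, that is,
\begin{equation*}
\int_X(\sigma_1-\sigma_2)\nabla\psi_1\cdot\nabla\bar f
=-\int_X\sigma_2|\nabla f|^2 .
\end{equation*}
Substituting $\psi_2=\psi_1-f$ in $I$, we obtain
\begin{equation*}
I=\int_X(\sigma_1-\sigma_2)|\nabla\psi_1|^2+\int_X\sigma_2|\nabla f|^2\geq0 .
\end{equation*}

The non-constant harmonic function $y$ on the punctured compact surface $X$ is
unbounded in both directions. It therefore takes every real value, and
$\sigma_1>\sigma_2$ on a non-empty open set. If $I=0$, then $\psi_1$ is constant
on a disc in that set. By unique continuation for elliptic equations with smooth
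coefficients, $\psi_1$ is then constant on $X\setminus\{q\}$. This is impossible,
since it has a pole.
\end{proof}

\begin{corollary}
Let $h_1\neq h_2$ and $h_2/h_1\to1$ as $y\to\pm\infty$. Then every real leaf
contains an open set on which $b_s^{(1)}\neq b_s^{(2)}$. On this set the two
Frobenius metrics differ, for all choices of the primary integrals.
\end{corollary}

\begin{proof}
After exchanging the weights if necessary, $h_2/h_1$ attains its maximum at some
$y_0$. Take a point of the leaf with simple zeros. Replace $E$ by $E+it$, with
$t\in\R$ chosen so that $y(q_s)=y_0$, and apply Theorem~\ref{t:mono}.
\end{proof}

In particular, let $h\neq1$ tend to $1$ at $\pm\infty$. Comparing $h$ with a
translate of itself shows that $b_s$ is not invariant under $E\mapsto E+it$. The
rotation coefficients of \cite{Dz,Sh1,Sh2} do not depend on the additive constant
of $E$. So every such weight gives a Frobenius structure on the leaf that differs
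from all of theirs.

\subsection*{Power weights and quasi-homogeneous solutions}

Now let $E$ be a meromorphic function, and take
\begin{equation*}
J=(0,\infty),\qquad h=y^{\nu+1/2},\qquad V=\frac{\nu^2-1/4}{y^2},\qquad\nu>0 .
\end{equation*}
Then $E$ makes $X$ a finite branched covering of the upper half-plane, and $\cM$
is a Hurwitz space of bordered surfaces. Equation \eqref{eq:main} is the
eigenvalue equation of the hyperbolic Laplacian.

\begin{theorem}\label{t:hom}
The space $\cP$ has a canonical $\eta$-skew operator $\mu$ with $\mu^2=\nu^2$.
Both eigenspaces have dimension $N$. At every point of $\cM$ with simple zeros,
each of them contains integrals with invertible symbol.

Choose the basis so that $\mu\Om_A=\mu_A\Om_A$, with $p=\Om_1$, and put
$d=-2\mu_1$. Then there are constants $r_A$ such that
\begin{equation*}
\sum_A\big((1+\mu_1-\mu_A)T_A-r_A\big)F_A=(3-d)F+\text{quadratic terms}.
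\end{equation*}
\end{theorem}

\begin{proof}
For $m=-1,0,1$ let $Z_mf=2\re(E^{m+1}\pd f/\pd E)$, so that $Z_{-1}=\pd_x$. These
fields are the lifts of the generators of $PSL_2(\R)$. They are symmetries and
preserve trivial solutions. After a cutoff near the zeros they are complete,
because the covering is proper. By Proposition~\ref{p:global}(c) they preserve
normalized solutions. Hence
\begin{equation*}
D_m\f=Z_m\f-K[E^{m+1}\widehat\f\,]
\end{equation*}
defines operators on Whitham integrals, with $D_{-1}=D$.

On $\Xe$ the operator $D_m$ agrees with $Z_m$ modulo normalized integrals. By
Proposition~\ref{p:global}(b), the $D_m$ therefore obey every relation that the
$Z_m$ obey on solutions. Direct calculation gives
\begin{equation*}
Z_{-1}Z_0=(Z_0+1)Z_{-1},\qquad
Z_0^2-Z_0-Z_1Z_{-1}=y^2(\pd_x^2+\pd_y^2).
\end{equation*}
Thus $DD_0=(D_0+1)D$ and $(D_0-\frac12)^2-D_1D=\nu^2$. So $\mu=D_0-\frac12$
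preserves $\cP$ and satisfies $\mu^2=\nu^2$ there.

Let $\Om,\Om'$ be primary. By \eqref{eq:eta}, Proposition~\ref{p:global}(b) and
\eqref{eq:skew},
\begin{align*}
\eta(\Om',D_0\Om)+\eta(\Om,D_0\Om')
&=[\pd_x\Om',Z_0\Om]+[\pd_x\Om,Z_0\Om']\\
&=[(\pd_xZ_0-Z_0\pd_x)\Om',\Om]=\eta(\Om',\Om).
\end{align*}
So $\mu$ is skew. Its two eigenspaces are isotropic and complementary, and each
has dimension $N$.

Suppose that the zeros are simple and that all symbols from one eigenspace vanish
at $q_s$. The summand of $\cB$ at $q_s$ is then orthogonal to this maximal
isotropic subspace, and so is contained in it. That is absurd. Hence the symbols
from an eigenspace that are not invertible lie in finitely many proper subspaces.

It remains to prove the homogeneity. Since $D(D_0S_0)=(\mu_1+\frac32)p$, there
are constants $r_A$ with $D_0S_0=(\mu_1+\frac32)S_0+\sum r_A\Om_A$. As
$\widehat S=0$, it follows that
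\begin{equation*}
Z_0S=(\mu_1+\tfrac32)S+\sum_A\big(r_A-(1+\mu_1-\mu_A)T_A\big)\Om_A .
\end{equation*}
The symbol of the left side is $E\widehat p$, because $\pd_xZ_0S=Z_0p+p$. Let
$\mathsf E$ be the vector field on $\cM$ with $\dot E=E$ in $\cA$. Comparison
with \eqref{eq:key} gives
\begin{equation*}
\mathsf E=\sum_A\big((1+\mu_1-\mu_A)T_A-r_A\big)\,\pd/\pd T_A .
\end{equation*}
Since $\eta_{AB}=0$ unless $\mu_A+\mu_B=0$, we get
$\operatorname{Lie}_{\mathsf E}\eta=(2-d)\eta$.

On the dense set where the zeros are simple,
$\mathsf E=\sum(u_s\pd_{u_s}+\bar u_s\pd_{\bar u_s})$, and the multiplication has
constant coefficients in the coordinates $u_s,\bar u_s$. So the Lie derivative of
the multiplication is the multiplication itself. Therefore
$\operatorname{Lie}_{\mathsf E}c=(3-d)c$ everywhere, by continuity. The field
$\mathsf E$ is affine in the times, so integrating three times proves the
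theorem.
\end{proof}

Every real $d\neq0$ occurs: take $\nu=|d|/2$ and $p$ in the eigenspace with
eigenvalue $-d/2$. Frobenius manifolds with this spectrum are called
tri-Hamiltonian \cite{PT,Ro}. The deformations of \cite{Sh2} keep the spectrum
fixed, whereas here it varies continuously on one Hurwitz space.

\begin{rem}
For the double covering with one branch point we have $N=1$. Take $d=1-2/k$ with
an integer $k\geq3$. After a shift of the times and a rescaling of $T_2$,
Theorem~\ref{t:hom} gives $F=\frac12T_1^2T_2+\gamma\,T_2^{k+1}$ up to quadratic
terms. Here $\gamma\neq0$, since $\cA=\C$ is a field. This is the potential of
the dihedral group $I_2(k)$ \cite{Du}. So Theorem~\ref{t:hom} extends the
dihedral solutions to coverings of every degree and genus.
\end{rem}

\end{document}
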